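\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\PConf}{\mathrm{PConf}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\mathrm{Sym}}
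\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oX}{\overline{X}}
\newcommand{\rM}{\widetilde{M}}

\title{Integral motivic stability for configuration schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the integral motivic cohomology of unordered configuration schemes stabilizes for open varieties whose zero-cycles are supported on a curve. Conversely, we show that stability of the motives is governed by zero-cycles.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the interior of a compact connected manifold of dimension at least $2$ with non-empty boundary, and let $C_n(M)$ be the space of its $n$-element subsets. One can enlarge such a subset by bringing in a point from infinity. McDuff and Segal showed that this has no effect on homology in low degrees.

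\begin{theo}[\cite{McDuff,Segal,RW}]\label{t:classical}
The map $\H_i(C_n(M);\Z)\to\H_i(C_{n+1}(M);\Z)$ is an isomorphism for $n\geq 2i$.
\end{theo}

Horel and Palmer \cite{HP}, extending work of Horel on the affine line \cite{Horel}, proved two motivic forms of this theorem over a number field. The first concerns open varieties $X$ with mixed Tate \'etale motive. It says that the \'etale motivic cohomology $\H^{p,q}_{et}$ of the configuration scheme $\Conf_n(X)$ is stable for $n\geq 2p$, under some conditions on the coefficients. The second concerns motivic cohomology proper. It is restricted to $X=\A^d$, holds for $n\geq 2p+2$, and replaces $\Conf_n(X)$ by the homotopy orbits of $\Sigma_n$ acting on ordered configurations. Integrally this is a different object: its cohomology in weight zero is the group cohomology of $\Sigma_n$. Neither result gives stability for the integral Chow groups of $\Conf_n(X)$.

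Here we treat the integral motivic cohomology of the schemes $\Conf_n(X)$ themselves, over any perfect field $k$ and with no mixed Tate hypothesis. A \emph{variety} is a smooth connected quasi-projective $k$-scheme. We assume that $X$ has an \emph{end}, that is, a branch of a curve leaving $X$ through a rational point (Definition \ref{d:end}). This holds if $X=Y-D$ with $Y$ smooth and connected and $D$ a proper closed subset containing a rational point, and so covers the quasi-projective varieties of \cite{HP}. An end gives split monomorphisms of motives
\[
\sigma_n\colon M(\Conf_n(X))\longrightarrow M(\Conf_{n+1}(X)).
\]
We write $K_{n+1}(X)$ for the cone of $\sigma_n$.

Let $R$ be a subring of $\Q$. We say that the zero-cycles of $X$ are \emph{$R$-supported in genus $g$} if $X$ is birational to a projective variety $\oX$ that receives a morphism from a smooth projective connected curve $B$ of genus $g$, with $B(k)\neq\varnothing$, such that
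\[
\CH_0(B_{k(X)})\otimes R\longrightarrow \CH_0(\oX_{k(X)})\otimes R
\]
is surjective. The morphism may be constant. For $R=\Z$ and $g=0$ this is the existence of a decomposition of the diagonal of $\oX$.

\begin{theo}[Theorem \ref{t:weight}]\label{t:main}
Let $X$ be a variety with an end whose zero-cycles are $R$-supported in genus $g$. Then the motive $K_n(X)$, with coefficients in $R$, is $\lceil (n-g)/2\rceil$-effective. For every $R$-module $\Lambda$, the map
\[
\sigma_n^*\colon \H^{p,q}(\Conf_{n+1}(X),\Lambda)\longrightarrow \H^{p,q}(\Conf_n(X),\Lambda)
\]
is an isomorphism for $n\geq 2q+g$ and all $p$. If $\Lambda$ is torsion, it is also an isomorphism for $n\geq 2p+g$ and all $q$.
\end{theo}

For instance, $\CH^q(\Conf_{n+1}(X))\cong\CH^q(\Conf_n(X))$ for $n\geq 2q$ whenever $X$ is a rational variety with an end. This includes affine spaces, but also the complement in $\PP^d$ of any hypersurface with a rational point, whose motive is usually not mixed Tate. The theorem applies with $R=\Z$ to every curve with an end, $g$ being its genus. In characteristic zero it applies with $g=0$ and $R=\Z[1/N]$, for some $N$, when $\oX$ is rationally connected. The range $n\geq 2q$ is optimal already for $\A^1$ (Remark \ref{r:sharp}).

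In the setting of Horel and Palmer we obtain the following. The first assertion removes their conditions on the coefficients. The second is the analogue of their theorem on $\A^d$ for the configuration scheme, in the optimal range and for all mixed Tate varieties.

\begin{theo}[Theorem \ref{t:degree}]\label{t:tate}
Let $X$ be a variety with an end over a number field and let $\Lambda$ be any abelian group. If the rational motive of $X$ is mixed Tate, then $\sigma_n^*$ is an isomorphism on $\H^{p,q}_{et}(-,\Lambda)$ for $n\geq 2p$. If the integral motive of $X$ is mixed Tate, then $\sigma_n^*$ is an isomorphism on $\H^{p,q}(-,\Lambda)$ for $n\geq 2\min(p,q)$.
\end{theo}

At the level of motives, a hypothesis on zero-cycles is unavoidable.

\begin{theo}[\S\ref{ss:converse}]\label{t:converse}
Let $X$ be a variety with an end, birational to a projective variety $\oX$.
\begin{enumerate}
\item The motive $K_n(X)$ is $\lceil n/2\rceil$-effective for all $n$ if and only if the zero-cycles of $X$ are $R$-supported in genus $0$.
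\item For $R=\Q$, the following are equivalent.
\begin{enumerate}
\item For each $a$, the motive $K_n(X)$ is $a$-effective for all large $n$.
\item For some $n\geq1$, the motive $K_n(X)$ is $1$-effective.
\item For some $n\geq 1$ and all fields $k'\supset k$, adding a fixed rational point of $\oX$ gives a surjection $\CH_0(\Sym^{n-1}\oX_{k'})_\Q\to\CH_0(\Sym^{n}\oX_{k'})_\Q$.
\end{enumerate}
\item In characteristic zero, these conditions fail if $\oX$ carries a non-zero regular differential form of positive even degree.
\end{enumerate}
\end{theo}

One would like the cohomology groups to be stable for $n\geq 2q$ for \emph{every} variety with an end, even when the motives are not. We do not prove this. In \S\ref{ss:remains} we show that, with rational coefficients and with parameters, it is equivalent to a vanishing statement that contains a conjecture of Beauville.

The proof of Theorem \ref{t:main} does not use Theorem \ref{t:classical} or any realization functor. After constructing $\sigma_n$ in \S\ref{s:stab}, we show in \S\ref{s:birational} that stability is a birational invariant, in a form that also allows the points to carry labels. Labels can be moved by finite correspondences. In \S\ref{s:main} this reduces the theorem to the symmetric powers of a curve, where it follows from the Riemann--Roch theorem.

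\begin{rem}
Comparing configuration spaces with symmetric powers by stratifying according to collisions is the method of Arnol'd \cite{Arnold} and Segal \cite{Segal}. In the Grothendieck ring, Vakil and Wood \cite{VW} used it to relate the stabilization of the two, and showed that the stabilization of symmetric powers is a stable birational invariant. Section \ref{s:birational} lifts these ideas to motives. The splitting argument is Dold's \cite{Dold}. Our stabilization map uses an elementary case of Levine's tubular neighborhoods \cite{LevineTub}, on which the map of \cite{HP} is also based; we do not compare the two maps. Part (3) of Theorem \ref{t:converse} uses the argument of Mumford \cite{Mumford} and Bloch--Srinivas \cite{BS}, and parallels an obstruction of Litt \cite{Litt} in the Grothendieck ring. For symmetric powers, stability of rational Chow groups was conjectured by Kimura and Vistoli \cite{KV}, who proved it for curves. Chen and Hu \cite{CH} prove integral stability for cycles of fixed dimension, rather than codimension, on the symmetric powers of $\PP^d$.
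\end{rem}

Throughout, $k$ is a perfect field, $R$ is a subring of $\Q$, and schemes are separated and of finite type over $k$. Subschemes are described by their geometric points and carry the reduced structure.

\section{Ends and configuration schemes}\label{s:conf}

Let $\cO$ be the henselization of $k[t]$ at $t=0$, and let $L$ be its fraction field.

\begin{defi}\label{d:end}
A \emph{path} in a variety $X$ is a point of $X(L)$. An \emph{end} is a path that does not lie in $X(\cO)$.
\end{defi}

A path spreads out to a morphism $\gamma\colon\Gamma^\circ\to X$. Here $t\colon\Gamma\to\A^1$ is \'etale, $\Gamma$ is connected, $t^{-1}(0)$ is a single rational point, also written $0$, and $\Gamma^\circ=\Gamma-\{0\}$.

\begin{lemm}\label{l:paths}
\begin{enumerate}
\item A variety with a path is geometrically connected, and each of its dense open subsets has a path.
\item If $Y$ is smooth and connected and $D\subsetneq Y$ is a closed subset containing a rational point, then $Y-D$ has an end.
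\item The graph of an end $\gamma$ of $X$ is closed in $\Gamma\times X$.
\end{enumerate}
\end{lemm}

\begin{proof}
The field $k$ is algebraically closed in $L$, which gives the first half of (1). The second half holds because, by the implicit function theorem over the henselian field $L$, the $L$-points of a smooth irreducible $L$-scheme are dense as soon as there is one. For (2), choose \'etale coordinates at $y\in D(k)$. The $\cO$-points of $Y$ centered at $y$ correspond to $(t\cO)^{\dim Y}$, which is Zariski dense, so one of them has its generic point outside $D$. For (3), the closure of the graph is birational and quasi-finite over $\Gamma$, so it is open in $\Gamma$ by Zariski's main theorem. It has no point over $0$, since $\gamma$ does not extend.
\end{proof}

In particular, a projective variety birational to a variety with a path has a rational point.

Let $\PConf_n(X)\subset X^n$ be the complement of the diagonals. A \emph{datum} is a smooth morphism of varieties $\pi\colon E\to X$ together with a path $\gamma$ in $E$ such that $\pi\gamma$ is an end of $X$. We set
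\[
\Conf_n(\pi)=\big(E^n\times_{X^n}\PConf_n(X)\big)/\Sigma_n ,
\]
and $\Conf_{-1}(\pi)=\varnothing$. This smooth scheme parametrizes the configurations in $E$ on which $\pi$ is injective. For $\pi=\id_X$ we get $\Conf_n(X)$, and we then write $X$ in place of $\pi$.

\begin{example}\label{e:labels}
Let $Y$ be a variety with a path and let $N\geq1$. Combining that path with the end $(t^{-1},0,\dots,0)$ of $\A^N$ makes the projection $\pi^N_Y\colon Y\times\A^N\to\A^N$ a datum. The scheme $\Conf_n(\pi_Y^N)$ parametrizes configurations in $\A^N$ with labels in $Y$. Note that $Y$ may be projective.
\end{example}

\begin{defi}
A \emph{family} for a datum $(\pi,\gamma)$ is a smooth scheme $S$ with a closed subset $F\subset S\times E$ such that the geometric fibers $F_s$ are nowhere dense in $E$ and the set $\{(s,u)\in S\times\Gamma^\circ : \gamma(u)\in F_s\}$ is closed in $S\times\Gamma$. We write
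\[
\Conf_n(\pi;S,F)=\{(s,c)\in S\times\Conf_n(\pi) : c\cap F_s=\varnothing\}.
\]
This is an open subscheme of $S\times\Conf_n(\pi)$.
\end{defi}

Pullbacks and finite unions of families are families. If $Z\subset S\times X$ is closed and finite over $S$, then $(S,\pi^{-1}Z)$ is a family, by Lemma \ref{l:paths}(3) and because $\dim X\geq1$. If $U\subset E$ is open and contains the path $\gamma$, then $(\mathrm{Spec}\,k,E-U)$ is a family, and its configuration schemes are the $\Conf_n(\pi|_U)$.

\section{Motives}

\subsection{Generalities}

We work in Voevodsky's category $\DM=\DM(k,R)$, regarded as a stable $\infty$-category; see \cite{MVW}. Equalities between morphisms are meant in the homotopy category. For an $R$-module $\Lambda$ we put $\H^{p,q}(P,\Lambda)=\Hom(P,\Lambda(q)[p])$. We use the following standard facts, in which $T$ and $Y$ are smooth.
\begin{enumerate}
\item[(M1)] The functor $M$ sends elementary Nisnevich squares to cocartesian squares, and Zariski locally trivial bundles of affine spaces to isomorphisms.
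\item[(M2)] For $Z\subset Y$ smooth and closed of codimension $d$, the cone $M_Z(Y)$ of $M(Y-Z)\to M(Y)$ is isomorphic to $M(Z)(d)[2d]$. This purity isomorphism is natural for cartesian morphisms of smooth closed pairs of the same codimension \cite[\S1.2]{Deglise}.
\item[(M3)] The group $\H^{p,q}(T,\Lambda)$ vanishes if $q<0$. It also vanishes if $p<0$ and $\Lambda$ is torsion, by the Beilinson--Lichtenbaum theorem \cite{VoeBK} and, at the characteristic, by \cite{GL}.
\end{enumerate}
For a variety $Y$ we write $\rM(Y)$ for the fiber of $M(Y)\to R$.

\subsection{Effectivity and zero-cycles}

A motive is \emph{$a$-effective} if it lies in the localizing subcategory generated by the $M(T)(a)$. We also need a finer notion. For $a\geq0$, let $\cT_a$ be the smallest full subcategory that contains the motives $M(T)(a)[a]$ and is closed under extensions, retracts and $P\mapsto P[1]$. Its objects are $a$-effective. Since $R(1)[1]$ is a retract of $M(\Gm)$, we have $\cT_{a+1}\subset\cT_a$. By (M3), for $P\in\cT_a$,
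\begin{equation}\label{eq:vanishing}
\H^{p,q}(P,\Lambda)=0\quad\text{if $q<a$, or if $p<a$ and $\Lambda$ is torsion.}
\end{equation}

\begin{lemm}\label{l:codim}
Let $Y$ be smooth and let $U\subset Y$ be open with complement of codimension at least $a\geq1$. The fiber of $M(U)\to M(Y)$ is an iterated extension of motives $M(T)(d)[2d-1]$ with $d\geq a$. In particular it lies in $\cT_a$.
\end{lemm}

\begin{proof}
Since $k$ is perfect, the complement has a stratification by smooth schemes. Apply (M2) to one stratum at a time.
\end{proof}

The next lemma is a standard part of the theory of birational motives \cite{KS}.

\begin{lemm}\label{l:zerocycles}
Let $Y$ be a projective variety and let $P$ be the image of an idempotent $e\in\CH^{\dim Y}(Y\times Y)\otimes R$ acting on $M(Y)$. The following are equivalent.
\begin{enumerate}
\item The motive $P$ is $1$-effective.
\item The class $e$ is supported on $D\times Y$ for some closed $D\subsetneq Y$.
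\item The class $e$ acts as zero on $\CH_0(Y_{k'})\otimes R$ for every field $k'\supset k$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\eta\in\CH_0(Y_{k(Y)})$ be the generic point. Condition (2) says that $e_*\eta=0$, so it follows from (3). It implies (3) because zero-cycles can be moved off $D$.

By duality, $\Hom(M(T),M(Y))=\CH^{\dim Y}(T\times Y)\otimes R$. So if (2) holds, the composite $M(Y-D)\to M(Y)\to P$ is zero. Then $P$ is a retract of the cone of the first map, which is $1$-effective by Lemma \ref{l:codim}.

Finally, the zeroth homology sheaf $h_0$ of $M(Y)$ takes the value $\CH_0(Y_{k(T)})\otimes R$ on a connected $T$, and the canonical map $M(Y)\to h_0$ is the section $\eta$ \cite[\S2]{HK}. This sheaf is birational, so every map to it from a $1$-effective motive is zero \cite{KS}. Hence (1) implies $e_*\eta=0$.
\end{proof}

\begin{coro}\label{c:genuszero}
Let $X$ be a variety with a path, birational to a projective variety $\oX$. If $\rM(X)$ is $1$-effective, then the zero-cycles of $X$ are $R$-supported in genus $0$.
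\end{coro}

\begin{proof}
By Lemma \ref{l:codim}, applied to a common open subset, $\rM(\oX)$ is $1$-effective. Choose $o\in\oX(k)$ and apply Lemma \ref{l:zerocycles} to $\Delta-\oX\times o$. We find that $o$ generates $\CH_0(\oX_{k(X)})\otimes R$, so we may take a constant map from $\PP^1$.
\end{proof}

\subsection{Scales}

We will measure the size of a motive in several ways, and the following definition treats them together.

\begin{defi}
A \emph{scale} is a sequence $\cC_0\supset\cC_1\supset\cdots$ of full subcategories of $\DM$ such that $R\in\cC_0$ and $\cC_r(1)[1]\subset\cC_{r+2}$, and such that each $\cC_r$ is closed under extensions, retracts, $P\mapsto P[1]$, and $P\mapsto P\otimes M(T)$ for smooth $T$. A morphism is a \emph{$\cC_r$-equivalence} if its fiber lies in $\cC_r$.
\end{defi}

For $d\geq 1$ it follows that
\begin{equation}\label{eq:twist}
\cC_r(d)[2d-1]\subset\cC_{r+2d}.
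\end{equation}

\begin{lemm}\label{l:equiv}
A composite of $\cC_r$-equivalences is a $\cC_r$-equivalence. Let $f\colon P\to Q$ be a $\cC_r$-equivalence.
\begin{enumerate}
\item We have $P\in\cC_r$ if and only if $Q\in\cC_r$.
\item If $f$ factors through an object of $\cC_r$, then $Q\in\cC_r$.
\end{enumerate}
\end{lemm}

\begin{proof}
The fiber and the cone of $f$ both lie in $\cC_r$, so the first two claims follow from closure under extensions. If $f$ factors through $P'\in\cC_r$, the pushout $Q\sqcup_PP'$ is an extension of the cone of $f$ by $P'$, and it retracts onto $Q$.
\end{proof}

\section{Construction of the stabilization map}\label{s:stab}

\subsection{Specialization}

Fix $t\colon\Gamma\to\A^1$ as in \S\ref{s:conf}. A \emph{collar} of a smooth scheme $Y$ is an open subscheme $V\subset Y\times\Gamma$ containing $Y\times0$. Put $V^\circ=V-Y\times 0$.

\begin{cons}
The map $V\to Y\times\A^1$ is \'etale and is an isomorphism over $Y\times0$. By (M1), the canonical map
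\[
M(V^\circ)\longrightarrow M(V)\times_{M(Y)}M(Y\times\Gm)
\]
is therefore an isomorphism. The projections $V\to Y$ and $Y\times\Gm\to Y$ have the sections $y\mapsto(y,0)$ and $y\mapsto(y,1)$. Together these define a map
\[
\spe\colon M(Y)\longrightarrow M(V^\circ).
\]
It is a natural transformation of functors from the category of pairs $(Y,V)$ to the $\infty$-category $\DM$, and it is a section of the projection.
\end{cons}

\begin{lemm}\label{l:sp}
\begin{enumerate}
\item The map $\spe$ is the only morphism whose composites to $M(V)$ and $M(Y\times\Gm)$ are induced by the two sections.
\item It commutes with tensoring by $M(S)$ for smooth $S$, and with the transfers along finite \'etale covers of $Y$, the collar being pulled back.
\item Let $Z\subset Y$ be smooth and closed of codimension $d$, with the induced collar $V_Z$. Purity identifies the map $M_Z(Y)\to M_{V_Z^\circ}(V^\circ)$ induced by $\spe$ with $\spe(d)[2d]$.
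\end{enumerate}
\end{lemm}

\begin{proof}
In the triangle $M(V^\circ)\to M(V)\oplus M(Y\times\Gm)\to M(Y)$ the second map has a section. So the first is a split monomorphism, which proves (1). By (1), the other claims can be checked after composing with the maps induced by $V^\circ\to V$ and $V^\circ\to Y\times\Gm$. These maps and the two sections are morphisms of smooth $Y$-schemes. They therefore commute with products, with transfers (by base change), and with purity (by (M2)).
\end{proof}

\subsection{Stabilization}

\begin{cons}\label{c:stab}
Let $(\pi,\gamma)$ be a datum and $(S,F)$ a family. The triples $(s,c,u)$ such that $u=0$ or $\gamma(u)\notin F_s\cup\pi^{-1}\pi(c)$ form a collar $V$ of $\Conf_n(\pi;S,F)$. The formula $(s,c,u)\mapsto(s,c+\gamma(u))$ defines a morphism on $V^\circ$. The \emph{stabilization map} is the composite
\[
\sigma_n\colon M(\Conf_n(\pi;S,F))\xrightarrow{\ \spe\ }M(V^\circ)\longrightarrow M(\Conf_{n+1}(\pi;S,F)).
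\]
We denote its cone by $K_{n+1}(\pi;S,F)$, and we set $K_0(\pi;S,F)=M(S)$. When $S$ is a point and $F$ is empty we write $K_n(\pi)$.

If $X$ is a curve with an end, the same formulas define stabilization maps for the smooth schemes $\Sym^nX$. We denote their cones by $K_n^{\Sym}(X)$.
\end{cons}

By naturality, shrinking the collar does not change $\sigma_n$. By Lemma \ref{l:sp}(2), we have $K_n(\pi;S,\varnothing)=M(S)\otimes K_n(\pi)$.

\subsection{The splitting}

Write $M_n=M(\Conf_n(\pi))$. Configurations of $n$ points with a chosen subset of $j$ points form a finite \'etale cover of $\Conf_n(\pi)$. The transfer along this cover, followed by the map that keeps only the subset, is a finite correspondence $\tau_{n,j}\colon M_n\to M_j$. We set $\tau_{n,j}=0$ unless $0\leq j\leq n$. Counting subsets gives
\begin{equation}\label{eq:tautau}
\tau_{j,i}\,\tau_{n,j}=\tbinom{n-i}{j-i}\,\tau_{n,i}\qquad(i\leq j\leq n).
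\end{equation}
Let $\rho_j\colon M_j\to K_j(\pi)$ be the canonical map.

\begin{prop}\label{p:split}
The map $\Phi_n=(\rho_j\tau_{n,j})_j\colon M_n\to\bigoplus_{j\leq n}K_j(\pi)$ is an isomorphism, and it identifies $\sigma_n$ with the inclusion of summands. The summand $K_n(\pi)$ represents the functor
\[
P\longmapsto\{x\colon P\to M_n \ :\ \tau_{n,j}x=0\text{ for all }j<n\}.
\]
In particular $K_n(\pi)$ does not depend on $\gamma$.
\end{prop}

\begin{proof}
Pull back to $V^\circ$ the cover of $\Conf_{n+1}(\pi)$ that defines $\tau_{n+1,j}$. It splits in two, according to whether the new point is outside or inside the chosen subset. The two parts are the pullbacks of the covers of $\Conf_n(\pi)$ that define $\tau_{n,j}$ and $\tau_{n,j-1}$. On the first part the new point is forgotten, and on the second it is added to the subset. Lemma \ref{l:sp}(2) and the naturality of $\spe$ give
\[
\tau_{n+1,j}\,\sigma_n=\tau_{n,j}+\sigma_{j-1}\,\tau_{n,j-1}.
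\]
Hence $\Phi_{n+1}\sigma_n=(\Phi_n,0)$. If $\Phi_n$ is invertible, it follows that $\sigma_n$ is a split monomorphism. The last component of $\Phi_{n+1}$ is its cokernel $\rho_{n+1}$, so $\Phi_{n+1}$ is invertible too.

If $\rho_i\tau_{n,i}x=0$ for all $i<n$, then \eqref{eq:tautau} gives $\Phi_j\tau_{n,j}x=0$, and so $\tau_{n,j}x=0$, for all $j<n$. The converse is clear. This proves the last claims.
\end{proof}

Thus maps $M(\Conf_n(\pi))\to M(\Conf_n(\pi'))$ that commute with the transfers induce maps $K_n(\pi)\to K_n(\pi')$, compatibly with composition. If they also commute with stabilization, these are the induced maps on cones. Note also that $K_1(X)=\rM(X)$.

\section{Birational invariance of stability}\label{s:birational}

In this section we fix a scale. We say that a datum $\pi$ is \emph{$n$-stable} if $K_m(\pi)\in\cC_m$ for all $m\leq n$, and \emph{stable} if this holds for all $m$.

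\begin{prop}\label{p:key}
Let $\pi\colon E\to X$ be a datum such that $K_m(\pi)\in\cC_m$ for all $m<n$. The following maps, induced by open immersions, are $\cC_n$-equivalences:
\begin{enumerate}
\item $K_n(\pi;S,F)\to M(S)\otimes K_n(\pi)$, for every family $(S,F)$;
\item $K_n(\pi)\to K_n(E)$;
\item $K_n(X)\to K_n^{\Sym}(X)$, if $X$ is a curve and $\pi=\id_X$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. Part (1) for smaller values of $n$ and Lemma \ref{l:equiv} give
\begin{equation}\label{eq:induction}
K_m(\pi;S',F')\in\cC_m\quad\text{for all $m<n$ and all families $(S',F')$.}
\end{equation}
We treat the three cases together, assuming in the first that $S$ is connected. Let $A_\nu$ be respectively $S\times\Conf_\nu(\pi)$, $\Conf_\nu(E)$ or $\Sym^\nu X$.

\emph{Step 1: bad parts.} The \emph{bad part} of a geometric point $a$ of $A_\nu$ consists respectively of
\begin{enumerate}
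\item its points that lie in $F_s$ (the parameter $s$ is retained);
\item its points that have the same image under $\pi$ as another of its points;
\item its points of multiplicity at least $2$, with their multiplicities.
\end{enumerate}
The open immersion in the statement is that of the locus $A_\nu^0$ where the bad part is empty. Let $\Bad_m\subset A_m$ be the closed set of points that are equal to their bad part. Its codimension is at least $m/2$. Indeed, in case (1) all $m$ points lie in the nowhere dense set $F_s$. In case (2) their images consist of at most $m/2$ points of $X$, and $\pi$ is smooth. In case (3) the support has at most $m/2$ points.

For $a\in A_m$ let $F'_a=\pi^{-1}\pi(\mathrm{supp}\,a)$, enlarged by $F_s$ in case (1). Then $(A_m,F')$ is a family. The sum map
\[
O_{m,\nu}:=\Conf_{\nu-m}(\pi;A_m,F')\longrightarrow A_\nu,\qquad (b,c)\longmapsto b+c,
\]
is \'etale, because $b$ and $c$ have disjoint supports. The bad part of $b+c$ is that of $b$. Every geometric point of $A_\nu$ is uniquely of the form $b+c$ with $b\in\Bad_m$ and $(b,c)\in O_{m,\nu}$ for some $m$.

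\emph{Step 2: the strata.} Partition $\Bad_1,\dots,\Bad_n$ into smooth connected locally closed subschemes $T_1,\dots,T_l$, with $T_i\subset\Bad_{m_i}$. We can arrange that $m_1\leq\dots\leq m_l$ and that, for each $i$, the strata in $\Bad_{m_i}$ that come after $T_i$ have closed union. The codimension $d_i$ of $T_i$ in $A_{m_i}$ satisfies $2d_i\geq m_i\geq1$.

For $\nu\leq n$, let $Z_\nu^i\subset A_\nu$ be the set of points whose bad part lies in $T_i$, and put $A_\nu^i=A_\nu^0\cup Z_\nu^1\cup\dots\cup Z_\nu^i$. The points of $A_\nu$ that contain a member of a given closed subset of $\Bad_m$ form a closed set, since the scheme of pairs $b\leq a$ is finite over $A_\nu$. Such a member is always contained in the bad part. It follows that $A_\nu^i$ is open, and hence that $Z_\nu^i$ is closed in $A_\nu^i$.

Fix $i$ and write $m=m_i$ and $d=d_i$. The preimage of $Z_\nu^i$ in $O_{m,\nu}$ is the preimage of $T_i$ under the smooth map $O_{m,\nu}\to A_m$. This holds scheme-theoretically, as both are reduced. We obtain a morphism
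\begin{equation}\label{eq:stratum}
\Conf_{\nu-m}(\pi;T_i,F')\longrightarrow Z_\nu^i
\end{equation}
that is \'etale and bijective on geometric points, hence an isomorphism. So $Z_\nu^i$ is smooth of codimension $d$. It is empty if $\nu<m$.

\emph{Step 3: compatibility with stabilization.} Define the stabilization map of $A_{n-1}$ using the collar $V$ of pairs $(a,u)$ with $u=0$ or $\gamma(u)\notin F'_a$. Adding such a point $\gamma(u)$ does not change the bad part. So the addition map $V^\circ\to A_n$ respects the filtrations, and we obtain compatible stabilization maps $M(A_{n-1}^i)\to M(A_n^i)$. Let $K^i$ be their cones. The map in the statement is $K^0\to K^l$.

The preimage of $Z_n^i$ under the addition map is the part of $V^\circ$ lying over $Z_{n-1}^i$. This again holds scheme-theoretically. Indeed, over the \'etale neighborhood $O_{m,n-1}$ of $Z^i_{n-1}$, addition lifts to the morphism $(b,c,u)\mapsto(b,c+\gamma(u))$ over $A_m$, and both subschemes become the preimage of $T_i$. The same formula shows that, under \eqref{eq:stratum}, the collar and the addition map restrict to those of the family $(T_i,F')$.

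By Lemma \ref{l:sp}(3) and (M2), the induced map
\[
M_{Z^i_{n-1}}(A^i_{n-1})\longrightarrow M_{Z^i_n}(A^i_n)
\]
is therefore the stabilization map of that family, twisted by $(d)[2d]$. When $m=n$, it is the map $0\to M(T_i)(d)[2d]$. Hence the fiber of $K^{i-1}\to K^i$ is
\[
K_{n-m}(\pi;T_i,F')(d)[2d-1].
\]
By \eqref{eq:induction} and \eqref{eq:twist}, this lies in $\cC_{n-m+2d}\subset\cC_n$. So $K^0\to K^l$ is a composite of $\cC_n$-equivalences.
\end{proof}

\begin{coro}\label{c:birational}
Let $X$ be a variety with an end, let $Y$ be any variety birational to $X$, and let $N\geq1$. Then $X$ is $n$-stable if and only if the datum $\pi_Y^N$ is $n$-stable. If $X$ is a curve, this holds if and only if $K_m^{\Sym}(X)\in\cC_m$ for all $m\leq n$.
\end{coro}

\begin{proof}
Induction on $n$, with Proposition \ref{p:key} and Lemma \ref{l:equiv}(1), gives the statement about curves. In the same way, it shows that for a datum $\pi\colon E\to X'$ and an open subset $U\subset E$ containing the path, the data $\pi$, $\pi|_U$ and $\id_E$ are simultaneously $n$-stable.

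Take $E=X\times\A^N$, with a path that is an end in both factors. Its two projections $\pi'\colon E\to X$ and $\pi^N_X$ are data, so one is $n$-stable if and only if the other is. The map $\Conf_m(\pi')\to\Conf_m(X)$ is a vector bundle and commutes with stabilization, so $K_m(\pi')\cong K_m(X)$. Thus $X$ and $\pi_X^N$ are simultaneously $n$-stable.

Finally, let $U$ be a dense open subset common to $X$ and $Y$. It has a path by Lemma \ref{l:paths}. By Proposition \ref{p:split} we may use this path for all three data $\pi^N_X$, $\pi^N_U$ and $\pi^N_Y$. They are then simultaneously $n$-stable.
\end{proof}

\section{Stability for zero-cycles supported on a curve}\label{s:main}

\subsection{Symmetric powers of curves}

\begin{lemm}\label{l:curve}
Let $B$ be a smooth projective connected curve of genus $g$, let $o\in B(k)$, and give $X=B-\{o\}$ the end defined by a local parameter at $o$. Then $K_n^{\Sym}(X)$ lies in $\cT_{\max(0,n-g)}$.
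\end{lemm}

\begin{proof}
For $n\leq g$ there is nothing to prove. Let $J$ be the Jacobian of $B$. For $n\geq g$, define $j_n\colon\Sym^nX\to J$ by $D\mapsto\cO_B(D-no)$, and let $\Psi_n$ be the fiber of $M(j_n)$. We claim that $\Psi_n\in\cT_{n-g+1}$.

Let $J'\subset J$ be the open set of those $\cL$ with $\H^1(B,\cL((n-1)o))=0$. By Serre duality, its complement is an image of $\Sym^{2g-1-n}B$, or is empty, so it has codimension at least $n-g+1$. Over $J'$, the spaces of sections of $\cL((n-1)o)$ and of $\cL(no)$ form vector bundles $\mathcal V'\subset\mathcal V$ whose quotient is a line bundle. We have $j_n^{-1}(J')=\PP(\mathcal V)-\PP(\mathcal V')$, which is a bundle of affine spaces over $J'$.

If $D\in\Sym^nX$, then $o$ is not a base point of $|D|$, so $h^1(D-o)=h^1(D)$. The complement of $j_n^{-1}(J')$ therefore consists of special divisors. Each of these is contained in a canonical divisor, so they form a set of dimension at most $g-1$, and of codimension at least $n-g+1$. By Lemma \ref{l:codim} and (M1), the maps from $M(j_n^{-1}(J'))$ to $M(\Sym^nX)$ and to $M(J)$ both have fiber in $\cT_{n-g+1}$. The motive $\Psi_n$ is the cone of a map between these two fibers, which proves the claim.

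Now let $n>g$, and let $V$ be the collar of $\Sym^{n-1}X$. The map $(D,u)\mapsto\cO_B(D+u-no)$ extends from $V^\circ$ to $V$, and at $u=o$ it equals $j_{n-1}$. By Lemma \ref{l:sp}(1), we get $M(j_n)\sigma_{n-1}=M(j_{n-1})$. So $K_n^{\Sym}(X)$ is the cone of a map $\Psi_{n-1}\to\Psi_n$, and it lies in $\cT_{n-g}$.
\end{proof}

\subsection{Moving the labels}

For a variety $Y$, put
\[
W_n(Y)=(Y^n\times\PConf_n(\A^1))/\Sigma_n ,
\]
so that $W_n(Y)=\Conf_n(\pi^1_Y)$ when $Y$ has a path. Finite correspondences will have coefficients in $R$.

\begin{lemm}\label{l:corr}
The construction $W_n$ extends to a functor on finite correspondences. If $\alpha$ and $\alpha'$ are $\A^1$-homotopic, then $W_n(\alpha)$ and $W_n(\alpha')$ induce the same map of motives. If $\alpha$ has degree $1$, then the $W_n(\alpha)$ commute with the transfers $\tau_{n,j}$.
\end{lemm}

\begin{proof}
Let $p_n\colon Y^n\times\PConf_n(\A^1)\to W_n(Y)$ be the quotient map, which is a Galois cover. For $\alpha\colon Y\to Y'$, the correspondence $p_n\circ(\alpha^{\otimes n}\otimes\id)$ is $\Sigma_n$-invariant. Finite correspondences into a fixed scheme form an \'etale sheaf \cite[Lemma 6.2]{MVW}. So there is a unique $W_n(\alpha)$ with
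\[
W_n(\alpha)\circ p_n=p_n\circ(\alpha^{\otimes n}\otimes\id),
\]
and uniqueness gives functoriality.

The map $W_n(Y\times\A^1)\to W_n(Y)$ is a vector bundle. Its sections given by $0$ and $1$ therefore induce the same map of motives, which proves the second claim.

For the last claim, note that $\tau_{n,j}\circ p_n=\sum_{|I|=j}p_j\circ\mathrm{pr}_I$. Having degree $1$ means that $\alpha$ commutes with the maps to $\mathrm{Spec}\,k$. Hence the tensor powers of $\alpha$ commute with the projections $\mathrm{pr}_I$.
\end{proof}

\begin{prop}\label{p:domination}
Fix a scale. Let $f\colon B\to Y$ be a morphism of projective varieties, where $B$ has a path, such that $f_*\colon\CH_0(B_{k(Y)})\otimes R\to\CH_0(Y_{k(Y)})\otimes R$ is surjective. If $\pi^1_B$ is stable, then so is $\pi^1_Y$.
\end{prop}

\begin{proof}
Choose a zero-cycle $z$ on $B_{k(Y)}$ such that $f_*z$ is rationally equivalent to the generic point $\eta$. Then $z$ has degree $1$. A rational equivalence is a cycle on $Y_{k(Y)}\times\PP^1$ whose components are finite over $\PP^1$. After adding a constant cycle, it restricts to an $\A^1$-homotopy of finite correspondences between $f_*z$ and $\eta$. Spreading out, we find a dense open subset $\iota\colon U\to Y$ and a finite correspondence $\alpha\colon U\to B$ of degree $1$ such that $f\circ\alpha$ is $\A^1$-homotopic to $\iota$.

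The variety $Y$ has a path, and hence so does $U$. By Lemma \ref{l:corr} and Proposition \ref{p:split}, the map $\iota_*\colon K_n(\pi^1_U)\to K_n(\pi^1_Y)$ factors through $K_n(\pi^1_B)$, which lies in $\cC_n$. Assume inductively that $K_m(\pi_Y^1)\in\cC_m$ for $m<n$. Then $\iota_*$ is a $\cC_n$-equivalence by Proposition \ref{p:key}(1). Lemma \ref{l:equiv}(2) gives $K_n(\pi^1_Y)\in\cC_n$.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{t:weight}
Let $X$ be a variety with an end whose zero-cycles are $R$-supported in genus $g$. Then $K_n(X)\in\cT_a$ for $a=\max(0,\lceil(n-g)/2\rceil)$. For every $R$-module $\Lambda$, the map $\sigma_n^*$ is an isomorphism on $\H^{p,q}(-,\Lambda)$ if $n\geq2q+g$, or if $n\geq 2p+g$ and $\Lambda$ is torsion.
\end{theo}

\begin{proof}
The categories $\cC_r=\cT_{\max(0,\lceil(r-g)/2\rceil)}$ form a scale. Let $B\to\oX$ be as in the hypothesis, and let $o\in B(k)$. By Lemma \ref{l:curve} and Corollary \ref{c:birational}, the curve $B-\{o\}$ is stable, and hence so is $\pi_B^1$. By Proposition \ref{p:domination}, the datum $\pi^1_{\oX}$ is stable. By Corollary \ref{c:birational} again, $X$ is stable. This is the first claim.

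By Proposition \ref{p:split}, the map $\sigma_n^*$ is surjective with kernel $\H^{p,q}(K_{n+1}(X),\Lambda)$. In the stated ranges this group vanishes by \eqref{eq:vanishing}.
\end{proof}

The map $\spe$ uses only Nisnevich excision and homotopy invariance. So $\sigma_n$ lifts to a map of suspension spectra in the stable motivic homotopy category, and the theorem lifts with it.

\begin{coro}
Suppose in addition that $k$ has characteristic zero and $R=\Z$. Then $\Sigma^\infty_+\Conf_n(X)\to\Sigma^\infty_+\Conf_{n+1}(X)$ induces an isomorphism on the $q$-th slice for $n\geq 2q+g$.
\end{coro}

\begin{proof}
Let $P$ be the cone, which is effective, and let $a=\lceil(n+1-g)/2\rceil$. By \cite{RO}, the spectrum $H\Z\wedge P$ underlies the motive $K_{n+1}(X)$, so it is $a$-effective. The unit map of $H\Z$ has $1$-effective fiber \cite{VoeSlice}. If $P$ is $j$-effective with $j<a$, it is therefore an extension of $(j+1)$-effective spectra. By induction $P$ is $a$-effective.
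\end{proof}

\begin{rem}\label{r:sharp}
Take $k=\C$ and $X=\A^1$. Then $\H^{q,q}(\Conf_n(X),\Z/2)=\H^q(C_n(\C);\Z/2)$ by \cite{VoeBK}. By \cite{Fuks}, the mod $2$ homology of $C_n(\C)$ has as a basis the monomials of weight $n$ in classes $\xi_i$, $i\geq 0$, of degree $2^i-1$ and weight $2^i$. Because of the monomial $\xi_1^q$, the dimension in degree $q\geq1$ increases from $n=2q-1$ to $n=2q$. So for $g=0$ neither range in Theorem \ref{t:weight} can be improved.

Nor can the end be dispensed with. Let $X$ be the complement of a closed point of degree $3$ in $\PP^1_\Q$. For $n\geq2$, the scheme $\Conf_n(X)$ is the complement in $\PP^n$ of two irreducible hypersurfaces, of degrees $2n-2$ and $3$. Its Picard group is $\Z/\gcd(2n-2,3)$, which does not stabilize.
\end{rem}

\subsection{\'Etale cohomology and mixed Tate motives}

In this subsection $k$ has characteristic zero, $R=\Z$ and $q\geq0$. We write $\H^{p,q}_{et}(T,\Lambda)$ for the \'etale hypercohomology of the motivic complex $\Lambda(q)$. It extends to a cohomological functor on effective motives. It agrees with $\H^{p,q}$ when $\Lambda$ is a $\Q$-vector space, and with the \'etale cohomology of the Tate twist of $\Lambda$ when $\Lambda$ is torsion \cite[Lectures 10 and 14]{MVW}.

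\begin{theo}\label{t:degree}
Let $X$ be a variety with an end and let $\Lambda$ be an abelian group.
\begin{enumerate}
\item If the zero-cycles of $X$ are $\Q$-supported in genus $g$, then $\sigma_n^*$ is an isomorphism on $\H^{p,q}_{et}(-,\Lambda)$ for $n\geq\max(2p,2q+g)$.
\item If $k$ is a number field and the rational motive of $X$ is mixed Tate, then $\sigma_n^*$ is an isomorphism on $\H^{p,q}_{et}(-,\Lambda)$ for $n\geq 2p$.
\item If in (2) the zero-cycles of $X$ are also $\Z$-supported in genus $0$, then $\sigma_n^*$ is an isomorphism on $\H^{p,q}(-,\Lambda)$ for $n\geq2\min(p,q)$. This applies whenever the integral motive of $X$ is mixed Tate.
\end{enumerate}
\end{theo}

\begin{proof}
Put $K=K_{n+1}(X)$. We must show that its cohomology vanishes. Let $\Lambda'$ be the quotient of $\Lambda$ by its torsion subgroup. The groups $\Lambda'$ and $\Lambda'\otimes\Q$ differ by a torsion group. So in either topology it suffices to prove vanishing in bidegrees $(p,q)$ and $(p-1,q)$ for torsion coefficients, and in bidegree $(p,q)$ for coefficients in a $\Q$-vector space. Since $K$ is compact, the latter reduces to coefficients in $\Q$.

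The mod $\ell$ \'etale cohomology of $\Conf_n(X)_{\bar k}$ agrees with the singular cohomology of the configuration space of a connected non-compact complex variety. By Theorem \ref{t:classical}, its dimension in degree $i\leq n/2$ is unchanged when $n$ is replaced by $n+1$. As $\sigma_n$ is split, $K_{\bar k}$ has no mod $\ell$ \'etale cohomology in degrees $\leq n/2$. By Galois descent, d\'evissage and passage to filtered colimits, $\H^{p,q}_{et}(K,\Lambda)=0$ for all torsion $\Lambda$ and all $p\leq n/2$. Together with Theorem \ref{t:weight} for $R=\Q$, this proves (1).

For (2) we follow \cite[\S3]{HP}. Rationally, $K$ is a retract of $M(\PConf_{n+1}(X))$, which is mixed Tate \cite[\S3.3]{HP}. The same count of dimensions shows that its Betti realization has no rational homology in degrees $\leq n/2$. Over a number field, geometric mixed Tate motives with rational coefficients have a bounded $t$-structure whose heart contains the $\Q(q)$, and for which Betti realization is exact and conservative \cite{LevineTate}. Hence $\H^{p,q}(K,\Q)=0$ for $p\leq n/2$, which proves (2).

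In (3), the case $n\geq2q$ is Theorem \ref{t:weight}. For $n\geq2p$, that theorem handles torsion coefficients, and we have just handled $\Q$.

Finally, suppose that the integral motive $M(X)$ is mixed Tate. Then $\rM(X)$ has a finite weight filtration with graded pieces $A_j(j)$, where the $A_j$ are perfect complexes of abelian groups \cite[\S6.1]{HP}. If $j$ is minimal with $A_j\neq0$, then $\H^{*,j}(\rM(X),\Z)$ is the cohomology of the dual of $A_j$, which is non-zero. But $\rM(X)$ has no cohomology in weights $\leq0$. So $\rM(X)$ is $1$-effective, and Corollary \ref{c:genuszero} applies.
\end{proof}

\section{Arbitrary varieties}

\subsection{Reduction to symmetric powers}

\begin{prop}\label{p:rational}
Let $R=\Q$ and fix a scale. Let $X$ be a variety with an end, and let $Y$ be birational to $X$. Then $X$ is $n$-stable if and only if $\Sym^m\rM(Y)\in\cC_m$ for all $m\leq n$.
\end{prop}

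\begin{proof}
Choose $N\geq\max(n,2)$ and put $M_m=M(\Conf_m(\pi_Y^N))$. By Corollary \ref{c:birational}, it suffices to give $\cC_n$-equivalences $K_m(\pi_Y^N)\to\Sym^m\rM(Y)$ for $1\leq m\leq n$.

With rational coefficients, $M_m$ is the motive of coinvariants of $\Sigma_m$ on $M(Y)^{\otimes m}\otimes M(\PConf_m(\A^N))$. So there is a projection $f_m\colon M_m\to\Sym^mM(Y)$. Its fiber $\Psi_m$ is a retract of the tensor product of $M(Y^m)$ with the fiber of $M(\PConf_m(\A^N))\to M(\A^{Nm})$. The diagonals have codimension $N\geq2$. By Lemma \ref{l:codim}, both $\Psi_m$ and $\Psi_m[-1]$ therefore lie in $\cC_{2N}\subset\cC_n$.

A path in $Y$, composed with $\spe$, splits $M(Y)$ as $\Q x\oplus\rM(Y)$. Thus
\[
\Sym^mM(Y)=\bigoplus_{i\leq m}x^{m-i}\,\Sym^i\rM(Y).
\]
We have $f_{m-1}\tau_{m,m-1}=\partial f_m$, where $\partial$ is the sum of the $m$ maps forgetting one factor, that is, differentiation with respect to $x$. The fiber of $\partial$ is $\Sym^m\rM(Y)$. By Proposition \ref{p:split} and \eqref{eq:tautau}, the map $\tau_{m,m-1}$ kills $K_m(\pi_Y^N)$ and multiplies the summand $K_i(\pi_Y^N)$ by $m-i$ for $i<m$. So its fiber is $K_m(\pi_Y^N)$. We obtain a map $K_m(\pi_Y^N)\to\Sym^m\rM(Y)$ whose fiber is an extension of $\Psi_m$ by $\Psi_{m-1}[-1]$.
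\end{proof}

\subsection{Stability of the motives}\label{ss:converse}

\begin{proof}[Proof of Theorem \ref{t:converse}]
Since $K_1(X)=\rM(X)$, part (1) follows from Theorem \ref{t:weight} and Corollary \ref{c:genuszero}.

Now let $R=\Q$ and fix $n\geq1$. Let $\cC_r$ consist of the $0$-effective motives for $r<n$ and of the $1$-effective motives for $r\geq n$. For this scale, Proposition \ref{p:rational} says that $K_n(X)$ is $1$-effective if and only if $\Sym^n\rM(\oX)$ is. Choose $o\in\oX(k)$. The motive $\Sym^n\rM(\oX)$ is the image of the idempotent
\[
e=\frac1{n!}\sum_{s\in\Sigma_n}s\circ(\Delta-\oX\times o)^{\otimes n}
\]
on $M(\oX^n)$. The image of $e$ on rational zero-cycles is the cokernel of the map in (c). So (b) and (c) are equivalent by Lemma \ref{l:zerocycles}.

Clearly (a) implies (b). Suppose that (b) holds for $n$, and put $n'=\max(n,2)$. The motive $\Sym^m\rM(\oX)$ is a retract of the tensor product of $\lfloor m/n\rfloor$ copies of $\Sym^n\rM(\oX)$ with an effective motive. It is therefore $\lfloor m/n'\rfloor$-effective. The categories of $\lfloor r/n'\rfloor$-effective motives form a scale, so $K_m(X)$ is $\lfloor m/n'\rfloor$-effective by Proposition \ref{p:rational}. This proves (a).

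For (3), let $\omega\neq0$ be a regular form of positive even degree on $\oX$. Its $n$-th external power is non-zero. It is $\Sigma_n$-invariant because the degree is even, and it is fixed by $e^*$ because the degree is positive. On the other hand, if a correspondence is supported on $D\times\oX^n$, the pullback of any regular form along it vanishes outside $D$, and so vanishes. By Lemma \ref{l:zerocycles}, the motive $\Sym^n\rM(\oX)$ is not $1$-effective.
\end{proof}

\subsection{What remains}\label{ss:remains}

The failure of effectivity in Theorem \ref{t:converse} need not be visible in motivic cohomology. With rational coefficients, the cohomological question reduces to the following one.

\begin{coro}\label{c:remains}
Let $R=\Q$, let $X$ be a variety with an end, and let $Y$ be birational to $X$. The following are equivalent.
\begin{enumerate}
\item For all smooth $T$, all $p$ and all $n\geq2q$, stabilization induces an isomorphism $\H^{p,q}(\Conf_{n+1}(X)\times T,\Q)\to\H^{p,q}(\Conf_n(X)\times T,\Q)$.
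\item For all smooth $T$, all $p$ and all $n>2q$, we have $\H^{p,q}(\Sym^n\rM(Y)\otimes M(T),\Q)=0$.
\end{enumerate}
\end{coro}

\begin{proof}
Apply Proposition \ref{p:rational} to the scale in which $\cC_r$ consists of the motives $P$ such that $\H^{p,q}(P\otimes M(T),\Q)=0$ for all $T$, all $p$ and all $q<r/2$.
\end{proof}

\begin{rem}
Condition (2) is expected to hold for all $Y$. The group in question vanishes for $p>2q$, and the conjectural motivic $t$-structure would make it vanish for $p<n$. But it contains open problems. If $Y$ is an abelian variety, then $\Sym^n\rM(Y)$ has the $n$-th Chow--K\"unneth component of $Y$ as a summand \cite{Kunnemann}. So (2) implies that the subspace of $\CH^q(Y)_\Q$ on which multiplication by each integer $m$ acts as $m^n$ is zero for $n>2q$. This is a conjecture of Beauville \cite{Beauville}.

The mixed Tate hypothesis in Theorem \ref{t:tate} meets a similar obstacle. For $n=0$ that theorem asserts that $\H^{p,q}(X,\Q)=\H^{p,q}(\mathrm{Spec}\,k,\Q)$ for $p\leq0$. Removing the hypothesis while keeping the range would therefore prove the Beilinson--Soul\'e vanishing conjecture for $X$.
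\end{rem}

\end{document}
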